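\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Global strong solutions to a beam-fluid system]{A short proof of the existence of global strong solutions to a beam-fluid interaction system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grandmont and Hillairet proved that the two-dimensional Navier--Stokes equations coupled with a damped beam have a unique global strong solution for large data, and that the beam never reaches the bottom of the channel. We give a short, self-contained proof of their theorem, under the same hypotheses and in the same class of solutions. The unknown is the stream function, written on a fixed strip. All the multipliers we need then lie in one Galerkin space, so the approximate solutions are global and satisfy every estimate. We use no local existence theorem, no regularity theorem for the Stokes system and no estimate of the pressure in the a priori bounds.
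\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a viscous incompressible fluid filling a periodic two-dimensional channel whose lid is a viscoelastic beam. The system is a basic model for flow in a compliant vessel. A solution could cease to exist in two ways: the beam could touch the bottom, or the solution could lose regularity. Grandmont and Hillairet \cite{GH} showed that neither happens. Our purpose is to give a simpler proof of that result.

\medskip

Contact was first understood for rigid bodies. With no-slip conditions, a smooth body does not collide with the wall \cite{Hil}, whereas a sufficiently rough one may \cite{GVH}. For elastic walls, weak solutions were constructed up to contact in \cite{CDEG}, and beyond a possible contact in \cite{CGH}. Strong solutions for short times are studied in \cite{BdV,Leq,GHL}.

\medskip

The proof in \cite{GH} starts from the local theory of \cite{Leq} and rules out blow-up. After a distance estimate, it propagates regularity by means of an elliptic estimate for the Stokes system in subgraphs of $H^2$ functions, a divergence-free lifting of the beam velocity, a bound on the fluid load, and a regularization argument justifying the multipliers. Breit \cite{Bre} treats general geometries as long as they do not degenerate, again through a local theory and a Stokes estimate in rough domains. For the undamped beam, Schwarzacher and Su \cite{SS} obtain strong solutions up to contact for smoother data. Liu \cite{Liu} has recently excluded contact in that case and reached the data class of \cite{GH}, using \cite{SS}, a regularized distance multiplier, fractional estimates and a Stokes lifting. The undamped problem is harder and is not considered here.

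\medskip

We work with the stream function in flattened coordinates. Incompressibility and the kinematic condition then become linear constraints that do not depend on the position of the beam. This has three consequences.
\begin{itemize}
\item Every multiplier, including the one that prevents contact, is admissible in a single Galerkin scheme. No local theory is needed, and all a priori estimates are computed on smooth functions.
\item The regularity estimate closes with one time derivative and one tangential derivative. It involves neither the pressure nor the $H^2$ norm of the velocity.
\item All commutators are bounded by one elementary statement: two bilinear forms depend differentiably on the height in $H^2$. The same statement gives uniqueness.
\end{itemize}
Apart from textbook facts on Sobolev spaces and ordinary differential equations, we quote only a classical lemma of J.-L.~Lions, stated in the appendix.

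\medskip

Several ingredients are borrowed. The plan energy--distance--regularity is that of \cite{GH}. So are the multiplier of Section~\ref{sec:dist}, the identity it produces, and the use of a Glaeser-type inequality \cite{Gla} on the remainders; we only shorten these computations. The product rule \eqref{mult} and the pairing of a corrected time derivative of the velocity with the beam acceleration are also used in \cite{GH}. A Galerkin construction of strong solutions on the flattened strip appears in \cite{SS}, with a test field that corresponds to our $\Psi_t$. Our tangential multiplier $-\Psi_{xx}$ is the stream function of the one used in \cite{Liu}. The Korn equality contained in \eqref{null} goes back to \cite{CDEG}, and \eqref{lady} is the anisotropic form of Ladyzhenskaya's inequality.

\section{General setting, main result and formal argument}

Let $\T=\R/L\mathbb Z$. For a positive function $h$ on $\T$, set
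$$
\Omega_h=\{(x,y)\in\T\times\R:\ 0<y<h(x)\}.
$$
The unknowns are the height $h(x,t)$ of the beam, and the velocity $u$ and pressure $p$ of the fluid in $\mathcal Q_T=\{(x,y,t): 0<t<T,\ (x,y)\in\Omega_{h(t)}\}$. The beam-fluid system (BF) is
\begin{gather}
\rho_f(u_t+u\cdot\nabla u)-\dv\sigma(u,p)=0,\qquad \dv u=0,\label{NS}\\
\rho_s h_{tt}-\beta h_{xx}+\alpha h_{xxxx}-\gamma h_{txx}=\tau(u,p,h),\label{beam}\\
u(x,h(x,t),t)=h_t(x,t)\,e_2,\qquad u(x,0,t)=0,\label{bc}
\end{gather}
with $(h,h_t,u)=(h^0,\dot h^0,u^0)$ at $t=0$. Here $\sigma(u,p)=2\mu D(u)-p\,\mathrm I$, $D(u)$ is the symmetric gradient, and the load on the beam is
$$
\tau(u,p,h)=-e_2\cdot\sigma(u,p)|_{y=h}\,(-h_xe_1+e_2).
$$
Incompressibility gives $\int_\T h_t=0$, so \eqref{beam} forces $\int_\T\tau=0$. This fixes the additive constant in $p$, and is the normalization of \cite{GH}.

\subsection{Main result}

We abbreviate $L^2(0,T;X)$ to $L^2_tX$, and similarly for other spaces.

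\begin{definition}
A strong solution on $(0,T)$ is a triple $(h,u,p)$ with
$$
h\in H^2_tL^2(\T)\cap L^2_tH^4(\T),\qquad \inf h>0,\qquad u,\ u_t,\ \nabla u,\ \nabla^2u,\ p,\ \nabla p\in L^2(\mathcal Q_T),
$$
which satisfies \eqref{NS}--\eqref{bc} and the initial conditions almost everywhere.
\end{definition}

In \cite{GH} the pressure is required to have its gradient in $L^2(\mathcal Q_T)$ and its spatial mean in $L^2(0,T)$. By Poincar\'e's inequality this is the same class.

\begin{theorem}[Grandmont--Hillairet]\label{main}
Let $\rho_f,\rho_s,\mu,\alpha,\gamma>0$ and $\beta\ge0$. Let $h^0\in H^3(\T)$, $\dot h^0\in H^1(\T)$ and $u^0\in H^1(\Omega_{h^0})$ satisfy
$$
\min h^0>0,\quad \int_\T\dot h^0=0,\quad \dv u^0=0,\quad u^0(x,0)=0,\quad u^0(x,h^0(x))=\dot h^0(x)e_2 .
$$
Then, for every $T>0$, {\rm (BF)} has exactly one strong solution on $(0,T)$. Thus it has a unique global strong solution. Moreover $h(x,t)\ge c(1+t)^{-3}$ for some $c>0$.
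\end{theorem}

\subsection{Formal argument}

Write $u=\nabla^\perp\psi=(-\psi_y,\psi_x)$ and $\psi(x,y,t)=\Psi(x,z,t)$ with $z=y/h$. The conditions \eqref{bc} become
$$
\Psi=\Psi_z=0\ \text{ on } z=0,\qquad \Psi_z=0\ \text{ on } z=1,\qquad h_t=\Psi_x|_{z=1}.
$$
The first three do not involve $h$, and the last is an evolution equation for $h$. Any $\Phi$ obeying the first three conditions is a multiplier for the coupled system. With $\chi(z)=3z^2-2z^3$, we use four of them:
$$
\begin{array}{c|c|l}
\Phi&\text{beam multiplier}&\text{quantities controlled}\\ \hline
\Psi&h_t&\text{the energy}\\
h_x\chi(z)&h_{xx}&\int_\T 1/h\\
\Psi_t&h_{tt}&u_t\text{ in }L^2_tL^2,\quad \nabla u\text{ in }L^\infty_tL^2\\
-\Psi_{xx}&-h_{txx}&\Psi_x\text{ in }L^2_tH^2,\quad h_t\text{ in }L^2_tH^2,\quad h\text{ in }L^\infty_tH^3
\end{array}
$$
If $h$ and $\Psi$ are trigonometric polynomials in $x$ and $\Psi$ is a polynomial in $z$, all four multipliers are of the same kind, with no increase in degree. The last two close an estimate together, because the $L^2$ norm of the convective term can be bounded without a second normal derivative of $u$. That derivative is read off from the equation at the end.

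\medskip

Section~\ref{sec:form} sets up this formulation. Section~\ref{sec:proof} proves the energy, distance and regularity estimates, then existence and uniqueness. The appendix checks that the formulation is equivalent to (BF).

\section{Stream-function formulation and technical lemmas}\label{sec:form}

Let $S=\T\times(0,1)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_j$ for the $H^j$ norm, over $\T$, $S$ or $\Omega_h$ according to where the function is defined. The notation $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. Constants may always depend on $L$ and the physical parameters.

For $f,g$ on $S$ we have $\|fg\|^2\le\big(\int_\T\sup_zf^2\,dx\big)\big(\sup_x\int_0^1g^2\,dz\big)$. The fundamental theorem of calculus, applied to each factor, gives
\begin{equation}\label{lady}
\|fg\|^2\lesssim\|f\|\,\|f\|_1\,\|g\|\,\big(\|g\|+\|g_x\|\big).
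\end{equation}
If $f=c(x)$, the first factor equals $\|c\|^2$. Together with $H^1(\T)\subset L^\infty(\T)$, this yields
\begin{equation}\label{mult}
\|cg\|\lesssim\|c\|\,\|g\|_1,\qquad \|cg\|_j\lesssim\|c\|_1\|g\|_j\quad(j=0,1).
\end{equation}

\subsection{The problem on a fixed strip}

Set $\Gamma\Phi=\partial_x[\Phi(\cdot,1)]$, a function with zero mean, and introduce the Hilbert spaces
\begin{align*}
H&=\{\Phi\in H^1(S):\ \Phi|_{z=0}=0,\ \Gamma\Phi\in L^2(\T)\},&\|\Phi\|_H^2&=\|\Phi\|_1^2+\|\Gamma\Phi\|^2,\\
V&=\{\Phi\in H\cap H^2(S):\ \Phi_z|_{z=0,1}=0,\ \Gamma\Phi\in H^1(\T)\},&\|\Phi\|_V^2&=\|\Phi\|_2^2+\|\Gamma\Phi\|_1^2.
\end{align*}
The embedding $V\subset H$ is compact. Given a positive $h\in H^2(\T)$ and $\Psi,\Phi\in V$, we always write
$$
\psi(x,y)=\Psi(x,y/h(x)),\quad \varphi(x,y)=\Phi(x,y/h(x)),\quad u=\nabla^\perp\psi,\quad w=\nabla^\perp\varphi .
$$
In the variables $(x,z)$ we have $dx\,dy=h\,dx\,dz$, and the gradient and Laplacian become
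$$
\nabla_h=\Big(\partial_x-z\frac{h_x}{h}\partial_z,\ \frac1h\partial_z\Big),\qquad\Delta_h=\nabla_h\cdot\nabla_h .
$$
This change of variables is inverted by
\begin{equation}\label{inv}
\nabla\Phi=(W_1+zh_xW_2,\ hW_2),\qquad W=\nabla_h\Phi .
\end{equation}
By \eqref{mult}, $w\in H^1(\Omega_h)$. It is divergence free, vanishes on $y=0$ and equals $(\Gamma\Phi)e_2$ on $y=h$. Conversely, a divergence-free $w\in H^1(\Omega_h)$ with traces $0$ and $ke_2$, where $k\in H^1(\T)$, comes from exactly one $\Phi\in V$: take $\varphi=-\int_0^yw_1$. In particular $u^0$ defines $\Psi^0\in V$ with $\Gamma\Psi^0=\dot h^0$.

If $f,g\in H^1(\Omega_h)$ and $f$ vanishes on the boundary, then $\int(f_xg_y-f_yg_x)=0$. Taking $(f,g)=(\psi_y,\varphi_x)$ and $(\varphi_y,\psi_x)$ gives $\int\psi_{xy}\varphi_{xy}=\int\psi_{yy}\varphi_{xx}=\int\psi_{xx}\varphi_{yy}$. Hence
\begin{equation}\label{null}
2\int_{\Omega_h}D(u):D(w)=\int_{\Omega_h}\nabla u:\nabla w=\int_{\Omega_h}\Delta\psi\,\Delta\varphi=\int_{\Omega_h}\big[\psi_{yy}\varphi_{yy}+(\psi_{xx}+2\psi_{yy})\varphi_{xx}\big].
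\end{equation}

Let $b(h,k)=\alpha(h_{xx},k_{xx})+\beta(h_x,k_x)$. When $h\in H^3$ and $k\in H^1$, the first term is read as $-\alpha(h_{xxx},k_x)$. Suppose now that $h$ and $\Psi$ depend on time and $h_t=\Gamma\Psi$. Multiplying \eqref{NS} by $w$ and \eqref{beam} by $\Gamma\Phi$ leads to $\mathcal W(\Phi)=0$, where
\begin{equation}\label{phys}
\mathcal W(\Phi)=\int_{\Omega_h}\big[\rho_f(u_t+u\cdot\nabla u)\cdot w+\mu\Delta\psi\Delta\varphi\big]+\rho_s(h_{tt},\Gamma\Phi)+\gamma(h_{tx},\partial_x\Gamma\Phi)+b(h,\Gamma\Phi).
\end{equation}
To write this on $S$, put
$$
U=\nabla_h\Psi,\qquad v=(-\Psi_z,\ \Psi_x-zh_t),\qquad\theta=\Big(z\Big(h_{tx}-\frac{h_xh_t}{h}\Big),\ \frac{h_t}{h}\Big),\qquad N=v\cdot\nabla U-\theta\,\Psi_z .
$$
Since $h_t=\Gamma\Psi$, these are functions of $(h,\Psi)$ alone. By the chain rule, $h(\partial_t+u\cdot\nabla)$ becomes $h\partial_t+v\cdot\nabla$ on $S$, and $hU_t=h\nabla_h\Psi_t-\theta\Psi_z$. Therefore
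\begin{equation}\label{flat}
\mathcal W(\Phi)=m_h(\Psi_t,\Phi)+a_h(\Psi,\Phi)+b(h,\Gamma\Phi)+\rho_f(N,\nabla_h\Phi),
\end{equation}
with the symmetric forms
\begin{align*}
m_h(\Psi,\Phi)&=\rho_f(h\nabla_h\Psi,\nabla_h\Phi)+\rho_s(\Gamma\Psi,\Gamma\Phi),\\
a_h(\Psi,\Phi)&=\mu(h\Delta_h\Psi,\Delta_h\Phi)+\gamma(\partial_x\Gamma\Psi,\partial_x\Gamma\Phi).
\end{align*}

\begin{definition}\label{def:red}
A reduced solution on $(0,T)$ is a pair $(h,\Psi)$ with
$$
h\in L^\infty_tH^3,\qquad\inf h>0,\qquad\Psi\in H^1_tH\cap L^\infty_tV,\qquad\Psi_x\in L^2_tV,
$$
such that $h_t=\Gamma\Psi$, $(h,\Psi)(0)=(h^0,\Psi^0)$ and, for almost every $t$, the right-hand side of \eqref{flat} vanishes for all $\Phi\in V$.
\end{definition}

Note that then $h_t\in H^1_tL^2\cap L^\infty_tH^1\cap L^2_tH^2$. The next statement is proved in the appendix.

\begin{proposition}\label{equiv}
The relation $u=\nabla^\perp\psi$ is a bijection between strong solutions and reduced solutions on $(0,T)$. Every reduced solution satisfies $\Psi\in L^2_tH^3(S)$.
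\end{proposition}

\subsection{Estimates on the coefficients}

For $R>0$, let $K_R$ be the convex set $\{h\in H^2(\T):\|h\|_2\le R,\ h\ge1/R\}$. In this subsection constants depend on $R$.

\begin{lemma}\label{forms}
{\rm (i)} The maps $h\mapsto\nabla_h$, $h\mapsto m_h$, $h\mapsto a_h$ are of class $C^1$ on $\{h\in H^2(\T):h>0\}$. They take values, respectively, in the bounded operators $H^{j+1}(S)\to H^j(S)$ for $j=0,1$, the bounded forms on $H$, and the bounded forms on $V$. These maps and their derivatives are bounded on $K_R$.

{\rm (ii)} For $h\in K_R$, we have $m_h(\Phi,\Phi)\simeq\|\Phi\|_H^2$ on $H$ and $a_h(\Phi,\Phi)\simeq\|\Phi\|_V^2$ on $V$.
\end{lemma}

\begin{proof}
Since $H^1(\T)$ is an algebra, $h$, $1/h$ and $h_x/h$ are $C^1$ functions of $h\in H^2$ with values in $H^1(\T)$, bounded on $K_R$ together with their derivatives. By \eqref{mult}, (i) follows for $\nabla_h$, and then for $\Delta_h$, $m_h$ and $a_h$ by composition.

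For (ii), let $W=\nabla_h\Phi$. By \eqref{inv}, \eqref{mult} and Poincar\'e's inequality, $\|\Phi\|_{j+1}\lesssim\|W\|_j$ for $j=0,1$. If $\Phi\in V$, then $W$ vanishes on $z=0$, so $\|W\|_1\lesssim\|\nabla_hW\|$. Moreover $\|\nabla_hW\|\lesssim\|\Delta_h\Phi\|$ by \eqref{null}. Finally $\|\Gamma\Phi\|_1\lesssim\|\partial_x\Gamma\Phi\|$ because $\Gamma\Phi$ has zero mean.
\end{proof}

We denote the derivatives in the direction $k$ by $\nabla_h'[k]$, $m_h'[k]$ and $a'_h[k]$. Thus, on $K_R$,
\begin{equation}\label{der}
|m'_h[k](\Psi,\Phi)|\lesssim\|k\|_2\|\Psi\|_H\|\Phi\|_H,\qquad|a'_h[k](\Psi,\Phi)|\lesssim\|k\|_2\|\Psi\|_V\|\Phi\|_V .
\end{equation}
The forms do not change when $h$, $\Psi$ and $\Phi$ are translated together in $x$. Differentiating with respect to the translation gives, for smooth functions,
\begin{equation}\label{ibp}
\begin{aligned}
-m_h(\Psi,\Phi_x)&=m_h(\Psi_x,\Phi)+m'_h[h_x](\Psi,\Phi),\\
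-a_h(\Psi,\Phi_x)&=a_h(\Psi_x,\Phi)+a'_h[h_x](\Psi,\Phi).
\end{aligned}
\end{equation}

\begin{lemma}\label{nonlin}
Let $h\in K_R\cap H^3(\T)$ and $\Psi,\Psi_x\in V$, with $\|\Psi\|_H\le R$. Set
$$
\kappa=1+\|\Psi\|_V^2,\qquad Y=\kappa+\|h\|_3^2,\qquad P=(\kappa Y)^{1/2}.
$$
Then $\|N\|^2\lesssim P^2+P\|\Psi_x\|_V$.
\end{lemma}

\begin{proof}
Observe that $\kappa\le P$ and $\|h\|_3\|\Psi\|_V\le P$. We have $\|v\|\lesssim1$ and $\|v\|_1+\|U\|_1\lesssim\|\Psi\|_V$. Since $U_x=\nabla_h\Psi_x+\nabla_h'[h_x]\Psi$, Lemma~\ref{forms} gives $\|U_x\|_1\lesssim\|\Psi_x\|_V+P$. Hence, by \eqref{lady},
$$
\|v\cdot\nabla U\|^2\lesssim\kappa\,(P+\|\Psi_x\|_V).
$$
By \eqref{mult}, $\|\theta\Psi_z\|\lesssim\|\Gamma\Psi\|_1\|\Psi\|_2\le\kappa$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For $n\ge3$, let $\mathcal T_n$ be the space of real trigonometric polynomials on $\T$ of degree at most $n$. Let $V_n\subset V$ be spanned by the products $k(x)f(z)$, where $k\in\mathcal T_n$ and $f$ is a polynomial of degree at most $n$ with $f(0)=f'(0)=f'(1)=0$. Then
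$$
\Gamma V_n\subset\mathcal T_n,\qquad\partial_xV_n\subset V_n,\qquad k\chi\in V_n\ \text{ for } k\in\mathcal T_n .
$$
The union of the $V_n$ is dense in $V$. Indeed, Fourier truncations in $x$ converge in $V$, and each Fourier coefficient $f$ is approximated in $H^2(0,1)$ by approximating $f''$ with polynomials of zero mean and integrating twice from $0$.

Choose $h_n^0\in\mathcal T_n$ and $\Psi_n^0\in V_n$ converging to $h^0$ in $H^3$ and to $\Psi^0$ in $V$. We take $n$ so large that $h_n^0\ge\frac12\min h^0$. We look for $(h_n,\Psi_n)(t)\in\mathcal T_n\times V_n$ with these initial values and
\begin{equation}\label{gal}
\partial_th_n=\Gamma\Psi_n,\qquad\mathcal W(\Phi)=0\quad\text{for all }\Phi\in V_n,
\end{equation}
where $\mathcal W$ is computed from $(h_n,\Psi_n)$. By \eqref{flat} and the positivity of $m_h$, this is an ordinary differential equation with smooth right-hand side on the open set $\{h>0\}$. It has a maximal solution on an interval $[0,T_n)$, which is smooth in all variables. Both \eqref{phys} and \eqref{flat} may therefore be used.

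We drop the index $n$ in the next three subsections. Constants depend on the data but never on $n$. In the first two they do not depend on time or on a lower bound for $h$ either.

\subsection{Energy estimate}

Set $\mathcal D=a_h(\Psi,\Psi)$. By \eqref{null}, $\mathcal D=\mu\|\nabla u\|^2+\gamma\|h_{tx}\|^2$.

\begin{proposition}\label{energy}
For $t<T_n$, we have $\|u\|+\|h_t\|+\|h\|_2\lesssim1$ and $\int_0^t\mathcal D\lesssim1$.
\end{proposition}

\begin{proof}
Take $\Phi=\Psi$ in \eqref{phys}. The field $u$ is divergence free and carries the boundary of $\Omega_h$, so the transport formula gives
$$
\frac12\ddt\Big[\rho_f\|u\|^2+\rho_s\|h_t\|^2+b(h,h)\Big]+\mathcal D=0 .
$$
We conclude because $\alpha>0$ and the mean of $h$ is constant.
\end{proof}

In particular, $h$ and $h_x$ are uniformly bounded.

\subsection{Distance estimate}\label{sec:dist}

\begin{proposition}\label{distance}
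There is $c>0$ such that $h(x,t)\ge c(1+t)^{-3}$ for $t<T_n$.
\end{proposition}

\begin{proof}
\emph{Step 1: an identity.}
Take $\Phi=h_x\chi(z)\in V_n$, so that $\Gamma\Phi=h_{xx}$. The function $\varphi_{yyy}=-12h_x/h^3$ does not depend on $y$, and $\psi_y$ vanishes on the boundary. Integrating by parts in $y$ and then in $x$, we get
$$
\int_{\Omega_h}\psi_{yy}\varphi_{yy}=12\int_\T\frac{h_x}{h^3}\,\Psi(\cdot,1)=6\int_\T\frac{h_t}{h^2}=-6\ddt\int_\T\frac1h .
$$
On $y=h$ we have $u\cdot w=h_th_{xx}$, $\nabla\psi=(h_t,0)$ and $\varphi_t=h_{tx}$, while $\varphi_t=0$ on $y=0$. Hence
\begin{align*}
\int_{\Omega_h}u_t\cdot w&=\ddt\int_{\Omega_h}u\cdot w-\int_\T h_t^2h_{xx}-\int_{\Omega_h}\nabla\psi\cdot\nabla\varphi_t\\
&=\ddt\int_{\Omega_h}u\cdot w-\frac32\int_\T h_t^2h_{xx}+\int_{\Omega_h}\varphi_t\Delta\psi .
\end{align*}
Insert these formulas and the last expression in \eqref{null} into \eqref{phys}. The equation $\mathcal W(\Phi)=0$ becomes
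\begin{equation}\label{entropy}
G'+b(h_x,h_x)=\mathcal R,
\end{equation}
where
\begin{align*}
G&=\int_\T\Big(\frac{6\mu}{h}+\frac\gamma2h_{xx}^2-\rho_sh_th_{xx}\Big)-\rho_f\int_{\Omega_h}u\cdot w,\\
\mathcal R&=\int_\T\Big(\rho_sh_{tx}^2-\frac32\rho_fh_t^2h_{xx}\Big)+\int_{\Omega_h}\Big[\mu(\psi_{xx}+2\psi_{yy})\varphi_{xx}+\rho_f\varphi_t\Delta\psi+\rho_f(u\cdot\nabla u)\cdot w\Big].
\end{align*}

\emph{Step 2: the remainder.}
Let $M=\max_\T|h_{xx}|$ and $B=1+\|h_{xxx}\|$. Since $h_{xx}$ vanishes somewhere, $M^2\le2\|h_{xx}\|\|h_{xxx}\|\lesssim B$. For every real $s$ we have $0<h(x+s)\le h(x)+sh_x(x)+Ms^2/2$, which gives Glaeser's inequality $h_x^2\le2Mh$. Differentiating $\varphi=h_x\chi(y/h)$, we therefore find
\begin{align*}
|w|&\lesssim|h_{xx}|+\frac{|h_x|+h_x^2}{h}\lesssim|h_{xx}|+\frac1h,\\
|\varphi_t|&\lesssim|h_{tx}|+\frac{|h_xh_t|}{h}\lesssim|h_{tx}|+\frac{M^{1/2}|h_t|}{h^{1/2}},\\
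|\varphi_{xx}|&\lesssim|h_{xxx}|+\frac{|h_xh_{xx}|}{h}+\frac{|h_x|^3}{h^2}\lesssim|h_{xxx}|+\frac{M^{3/2}}{h^{1/2}} .
\end{align*}
Integration over $0<y<h$ contributes a factor $h$ to the squares. With Proposition~\ref{energy}, this gives
$$
\|w\|^2\lesssim1+\int_\T\frac1h,\qquad\|\varphi_t\|\lesssim\mathcal D^{1/2}+B,\qquad\|\varphi_{xx}\|\lesssim B .
$$
Poincar\'e's inequality on vertical segments gives $\|u/h\|\le\|u_y\|$, so
$$
\int_{\Omega_h}|u||\nabla u||w|\lesssim\big(M\|u\|+\|u/h\|\big)\|\nabla u\|\lesssim B\mathcal D^{1/2}+\mathcal D .
$$
Also $\int_\T h_t^2|h_{xx}|\lesssim M\lesssim B$. Altogether,
$$
|\mathcal R|\le C\big(\mathcal D+B+B\mathcal D^{1/2}\big)\le\alpha\|h_{xxx}\|^2+C(1+\mathcal D).
$$

\emph{Step 3: conclusion.}
By \eqref{entropy} and Proposition~\ref{energy}, $G(t)\le C(1+t)$. The bound on $\|w\|$ gives $G\ge3\mu\int_\T h^{-1}-C$. Thus $\int_\T h^{-1}\lesssim1+t$.

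Let $\delta=h(x_0,t)$ be the minimum of $h(\cdot,t)$. Since $h_x(x_0,t)=0$ and $\|h_{xx}\|\lesssim1$, we have $h(x_0+s,t)\le\delta+Cs^{3/2}$ for $0\le s\le L$. Integrating $1/h$ over $0\le s\le\min(L,\delta^{2/3})$ gives $\min(L\delta^{-1},\delta^{-1/3})\lesssim1+t$, which is the claim.
\end{proof}

Fix $T>0$. By Propositions~\ref{energy} and~\ref{distance} and Lemma~\ref{forms}(ii), there is $R$, independent of $n$, such that
\begin{equation}\label{low}
h(t)\in K_R,\qquad\|\Psi(t)\|_H\le R,\qquad\int_0^t\|\Psi\|_V^2\le R\qquad\text{for }t<\min(T,T_n).
\end{equation}
On bounded time intervals the solution of \eqref{gal} thus stays in a compact subset of the phase space. Hence $T_n=\infty$. From now on constants may depend on $T$.

\subsection{Regularity estimate}

\begin{proposition}\label{regularity}
We have
$$
\sup_{[0,T]}\big(\|\Psi\|_V^2+\|h\|_3^2\big)+\int_0^T\big(\|\Psi_t\|_H^2+\|\Psi_x\|_V^2\big)\lesssim1 .
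$$
\end{proposition}

\begin{proof}
Let $\kappa,Y,P$ be as in Lemma~\ref{nonlin}, and set $Z=\|\Psi_t\|_H+\|\Psi_x\|_V$. We shall use
$$
\|h_t\|_2\lesssim\|\Psi_x\|_V,\qquad\|\Psi_x\|_H\le\|\Psi\|_V,\qquad\kappa\le P,\qquad\|h\|_3\|\Psi\|_V\le P .
$$

\emph{Step 1: the multiplier $\Psi_t$.}
Since $\Gamma\Psi_t=h_{tt}$, \eqref{flat} and \eqref{der} give
\begin{equation}\label{time}
\begin{aligned}
\ddt\Big[\frac12a_h(\Psi,\Psi)+b(h,h_t)\Big]+m_h(\Psi_t,\Psi_t)&=b(h_t,h_t)+\frac12a_h'[h_t](\Psi,\Psi)-\rho_f(N,\nabla_h\Psi_t)\\
&\le C_1\|\Psi_x\|_V^2+C(P+\|N\|)Z .
\end{aligned}
\end{equation}

\emph{Step 2: the multiplier $-\Psi_{xx}$.}
By \eqref{flat}, \eqref{ibp} and \eqref{der},
\begin{equation}\label{tang}
\begin{aligned}
&\frac12\ddt\Big[m_h(\Psi_x,\Psi_x)+b(h_x,h_x)\Big]+a_h(\Psi_x,\Psi_x)\\
&\qquad=\frac12m_h'[h_t](\Psi_x,\Psi_x)-m_h'[h_x](\Psi_t,\Psi_x)-a_h'[h_x](\Psi,\Psi_x)+\rho_f(N,\nabla_h\Psi_{xx})\\
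&\qquad\le C(P+\|N\|)Z .
\end{aligned}
\end{equation}

\emph{Step 3: conclusion.}
For a constant $\Lambda\ge1$, set
$$
\mathcal E=1+\frac12a_h(\Psi,\Psi)+b(h,h_t)+\frac\Lambda2\Big[m_h(\Psi_x,\Psi_x)+b(h_x,h_x)\Big].
$$
We have $|b(h,h_t)|\lesssim\|h_{xxx}\|\|h_{tx}\|\lesssim m_h(\Psi_x,\Psi_x)+b(h_x,h_x)$. By Lemma~\ref{forms}(ii), we can thus fix $\Lambda$ so large that $\mathcal E\simeq Y$ and $\Lambda a_h(\Psi_x,\Psi_x)\ge(C_1+1)\|\Psi_x\|_V^2$. Add $\Lambda$ times \eqref{tang} to \eqref{time}. Lemma~\ref{nonlin} and Young's inequality give, for some $c>0$,
$$
\mathcal E'+2cZ^2\le C\big(PZ+P^{1/2}Z^{3/2}\big)\le cZ^2+CP^2 .
$$
Now $P^2=\kappa Y\lesssim\kappa\,\mathcal E$, and $\int_0^T\kappa\lesssim1$ by \eqref{low}. Since $\mathcal E(0)\lesssim1$, Gronwall's lemma ends the proof.
\end{proof}

\subsection{Existence}

By Proposition~\ref{regularity}, $h_n$ is bounded in $L^\infty_tH^3\cap H^1_tH^2$, $\Psi_n$ in $L^\infty_tV\cap H^1_tH$, and $\partial_x\Psi_n$ in $L^2_tV$. A subsequence converges weakly-$*$ in these spaces to a pair $(h,\Psi)$. By the Rellich and Ascoli theorems,
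$$
h_n\to h\ \text{ in }C([0,T];H^2(\T)),\qquad\Psi_n\to\Psi\ \text{ in }C([0,T];H).
$$
So $h_t=\Gamma\Psi$, the initial conditions hold, and $h\ge c(1+t)^{-3}$.

Fix $\Phi\in\bigcup_jV_j$, multiply \eqref{flat} by a smooth function of time, and integrate. By Lemma~\ref{forms}(i), $m_{h_n}\to m_h$ and $a_{h_n}\to a_h$ in norm, uniformly in time, so the first three terms pass to the limit. In the last term, $\nabla_{h_n}\Phi$ converges uniformly, $v_n$ and $\partial_z\Psi_n$ converge strongly in $L^2_tL^2$, and $\nabla U_n$ and $\theta_n$ converge weakly in $L^2_tL^2$. This term therefore passes to the limit too. Finally $N\in L^2_tL^2$ by Lemma~\ref{nonlin}, so the equation extends to all $\Phi\in V$ by density.

Thus $(h,\Psi)$ is a reduced solution, and Proposition~\ref{equiv} provides a strong solution on $(0,T)$.

\subsection{Uniqueness}

Let $(h,\Psi)$ and $(\tilde h,\tilde\Psi)$ be reduced solutions on $(0,T)$. Both heights stay in some $K_R$, and constants may now depend on the two solutions. Set
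$$
k=h-\tilde h,\qquad\Theta=\Psi-\tilde\Psi,\qquad E=\|\Theta\|_H+\|k\|_2 .
$$
Let $\lambda(t)$ be $1$ plus the sum, over the two solutions, of $\|\Psi_t\|_H+\|\Psi\|_3+\|h_t\|_2$. By Proposition~\ref{equiv}, $\lambda\in L^2(0,T)$.

Subtract the two equations and take $\Phi=\Theta$. Since $\Gamma\Theta=k_t$, we obtain
\begin{multline}\label{diff}
\frac12\ddt\Big[m_h(\Theta,\Theta)+b(k,k)\Big]+a_h(\Theta,\Theta)=\frac12m_h'[h_t](\Theta,\Theta)+(m_{\tilde h}-m_h)(\tilde\Psi_t,\Theta)\\
+(a_{\tilde h}-a_h)(\tilde\Psi,\Theta)+\rho_f\big(\tilde N,(\nabla_{\tilde h}-\nabla_h)\Theta\big)-\rho_f(N-\tilde N,\nabla_h\Theta).
\end{multline}
For the last term, write
$$
N-\tilde N=(v-\tilde v)\cdot\nabla U+\tilde v\cdot\nabla(U-\tilde U)-(\theta-\tilde\theta)\Psi_z-\tilde\theta\,\Theta_z .
$$
The definitions, Lemma~\ref{forms}(i) and the bounds in Definition~\ref{def:red} give
$$
\|v-\tilde v\|_1+\|U-\tilde U\|_1+\|\theta-\tilde\theta\|\lesssim\|\Theta\|_V+\|k\|_2,\qquad\|U\|_2+\|\tilde v\|_2+\|\tilde\theta\|_1\lesssim\lambda .
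$$
As $H^1(S)\subset L^4(S)$ and $H^2(S)\subset L^\infty(S)$, it follows that $\|N-\tilde N\|\lesssim\lambda(\|\Theta\|_V+E)$. Also $\|\tilde N\|\lesssim\lambda$ by Lemma~\ref{nonlin}.

By Lemma~\ref{forms}(i), the maps $\nabla_h$, $m_h$ and $a_h$ are Lipschitz on the convex set $K_R$. The right-hand side of \eqref{diff} is therefore at most
$$
C\lambda E\,(E+\|\Theta\|_V)\le a_h(\Theta,\Theta)+C\lambda^2E^2 .
$$
Since $k$ has zero mean, $m_h(\Theta,\Theta)+b(k,k)\simeq E^2$. As $E(0)=0$, Gronwall's lemma gives $E\equiv0$. By Proposition~\ref{equiv}, the strong solution is unique. The solutions obtained for different $T$ therefore agree, and Theorem~\ref{main} is proved.\qed

\appendix

\section{Technical details for the change of unknown}

We prove Proposition~\ref{equiv}. We use the standard embeddings \cite[Chapter~1, Theorems~2.3 and~3.1]{LM}
\begin{gather*}
\mathcal U:=H^1_tL^2(S)\cap L^2_tH^2(S)\subset C_tH^1(S),\\
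H^2_tL^2(\T)\cap L^2_tH^4(\T)\subset C_tH^3\cap C^1_tH^1\cap H^1_tH^2 .
\end{gather*}
We also use Lions' lemma (see \cite{ACM}): if $\mathcal O$ is a bounded Lipschitz domain and both $f$ and $\nabla f$ belong to $H^{-1}(\mathcal O)$, then $f\in L^2(\mathcal O)$ and $\|f\|\le C(\|f\|_{H^{-1}}+\|\nabla f\|_{H^{-1}})$.

\medskip

\emph{Step 1: translating the regularity.}
In both classes of solutions, $h\in L^\infty_tH^3$, $h_t\in L^\infty_tH^1$ and $\inf h>0$. So the map $(x,z,t)\mapsto(x,hz,t)$ is bi-Lipschitz, and it and its inverse have bounded second space derivatives. Hence $u,u_t,\nabla u,\nabla^2u\in L^2(\mathcal Q_T)$ if and only if $U\in\mathcal U$.

The functions $h$, $1/h$ and $h_x$ belong to $L^\infty_tH^2\cap W^{1,\infty}_tL^2$. Multiplication by them preserves $\mathcal U$, by \eqref{mult} and because $H^2(S)$ is an algebra. In view of \eqref{inv}, $U\in\mathcal U$ if and only if
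\begin{equation}\label{H3}
\Psi\in H^1_tH^1(S)\cap L^2_tH^3(S).
\end{equation}
Under this condition the chain rule applies, and \eqref{phys} and \eqref{flat} agree. Green's formula and \eqref{null} then give, for almost every $t$, every $p\in H^1(\Omega_h)$ and every $\Phi\in V$,
\begin{multline}\label{green}
\mathcal W(\Phi)=\int_{\Omega_h}\big[\rho_f(u_t+u\cdot\nabla u)-\dv\sigma(u,p)\big]\cdot w\\
+\big\langle\rho_sh_{tt}-\beta h_{xx}+\alpha h_{xxxx}-\gamma h_{txx}-\tau(u,p,h),\ \Gamma\Phi\big\rangle ,
\end{multline}
where the bracket is the duality between $H^{-1}(\T)$ and $H^1(\T)$.

If $(h,u,p)$ is a strong solution, then \eqref{H3} holds and $\Gamma\Psi=h_t$. The two embeddings give the regularity in Definition~\ref{def:red}, and \eqref{green} gives the equation. So $(h,\Psi)$ is a reduced solution.

\medskip

\emph{Step 2: the missing normal derivative.}
Conversely, let $(h,\Psi)$ be a reduced solution. To obtain \eqref{H3}, only $\Psi_{zzz}$ remains to be bounded. Set $\lambda=1+\|\Psi_t\|_H+\|\Psi_x\|_V\in L^2(0,T)$, and fix a time at which the equation holds. By Lemma~\ref{nonlin}, $\|N\|\lesssim\lambda$. With $\ell=h_x/h$, we have
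$$
\Delta_h=A\,\partial_z^2+\mathcal L,\qquad A=z^2\ell^2+h^{-2},\qquad\mathcal L=\partial_x^2-2z\ell\,\partial_x\partial_z+z(\ell^2-\ell_x)\partial_z .
$$
The functions $h$, $\ell$, $A$ and $1/A$ are bounded in $W^{1,\infty}(S)$, and $\ell_x$ is bounded in $H^1(\T)$. So $\omega=\Delta_h\Psi$ satisfies
$$
\|\omega\|+\|\omega_x\|+\|\mathcal L\Psi\|_1\lesssim\lambda .
$$
For $\Phi\in C_c^\infty(S)$, the equation gives $|(h\omega,\Delta_h\Phi)|\lesssim\lambda\|\Phi\|_1$. One integration by parts in $x$ gives $|(h\omega,\mathcal L\Phi)|\lesssim\lambda\|\Phi\|_1$. Hence $g=hA\omega$ satisfies
$$
\|g\|+\|g_x\|+\|g_{zz}\|_{H^{-1}}\lesssim\lambda .
$$
Lions' lemma, applied to $g_z$ on $(0,L)\times(0,1)$, yields $\|g_z\|\lesssim\lambda$. Thus $\omega$, and with it $\Psi_{zz}=(\omega-\mathcal L\Psi)/A$, has $H^1$ norm at most $C\lambda$. This proves \eqref{H3}.

\medskip

\emph{Step 3: the pressure.}
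By Step 1, $u$ now has the required regularity, and $F=\mu\Delta u-\rho_f(u_t+u\cdot\nabla u)$ belongs to $L^2(\mathcal Q_T)$. Taking $p=0$ in \eqref{green} shows that, for almost every $t$, $\int_{\Omega_h}F\cdot w=0$ whenever $\Gamma\Phi=0$.

Compactly supported $\varphi$ give $\operatorname{curl}F=0$. Hence $F=\nabla p+c_0e_1$, with $p\in H^1(\Omega_h)$ periodic and $c_0\in\R$. For $\Phi=\chi(z)$, the field $w$ vanishes on the boundary and $\int_{\Omega_h}w_1=-L$, so $c_0=0$. This is \eqref{NS}.

Next take $\Phi=k(x)\chi(z)$ in \eqref{green}, with $k$ smooth. Then $\Gamma\Phi=k_x$, so the two sides of \eqref{beam} differ by a function of $t$ only. Since $\tau(u,p+c,h)=\tau(u,p,h)+c$, exactly one choice of the additive constant in $p$ makes \eqref{beam} hold, namely the one with $\int_\T\tau=0$. For this choice, the Poincar\'e and trace inequalities give
$$
\|p\|_1+\|\tau\|\lesssim\|F\|+\|u\|_2 .
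$$
Thus $p,\nabla p\in L^2(\mathcal Q_T)$, and \eqref{beam} gives $h\in L^2_tH^4$. The boundary and initial conditions are built into Definition~\ref{def:red}. Therefore $(h,u,p)$ is a strong solution, and $p$ is determined by $(h,u)$.\qed

\end{document}
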